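\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\ball}{B^n_2}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\eV}{\mathcal{V}_{\phi}}
\newcommand{\cV}{\widetilde{C}_{\phi,\mathcal{V}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rev}{\pmb{\alpha}^*_K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{On the existence of solutions to the general dual Orlicz-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi:\Rn\setminus\{o\}\to(0,\infty)$ be continuous, and let $\mu$ be a nonzero finite Borel measure on $\sphere$ that is not concentrated on any closed hemisphere. Xing and Ye proved, under a condition on $\phi$ at infinity and another at the origin, that
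$$\mu=\tau\,\cV(K,\cdot)$$
for some $\tau>0$ and some convex body $K$ with $o$ in its interior, where $\cV(K,\cdot)$ is the general dual Orlicz curvature measure.

We give a short, self-contained proof. An extremal body is compared with the intersection of two dilated convex sets, which yields an inequality between the two normalized measures on every closed set. This replaces both the variational formula for Wulff shapes and the method of Lagrange multipliers. The proof also shows that the condition at the origin can be omitted.
\end{abstract}

\section{Introduction}

Let $\phi:\Rn\setminus\{o\}\to(0,\infty)$ be a continuous function and $\mu$ a nonzero finite Borel measure on the unit sphere $\sphere$. The general dual Orlicz-Minkowski problem, posed by Xing and Ye \cite{XY}, asks for a constant $\tau>0$ and a convex body $K$, with the origin $o$ in its interior, such that $\mu=\tau\,\cV(K,\cdot)$. Here
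\begin{equation}\label{curvature}
\cV(K,\eta)=\int_{\rev(\eta)}\phi(\rho_K(u)u)\,\rho_K(u)^n\,du
\end{equation}
for Borel sets $\eta\subseteq\sphere$, where $\rho_K$ is the radial function and $\rev$ the reverse radial Gauss image of $K$ (see Sections \ref{sec:quermass} and \ref{sec:measure}). A solution can exist only if $\mu$ is not concentrated on any closed hemisphere, that is,
\begin{equation}\label{hemisphere}
\int_{\sphere}\langle \xi,v\rangle_+\,d\mu(v)>0\quad\text{for all }\xi\in\sphere,
\end{equation}
where $s_+=\max\{s,0\}$.

The case $\phi(x)=|x|^{q-n}$ is the dual Minkowski problem of Huang, Lutwak, Yang and Zhang \cite{HLYZ}, solved for $q<0$ by Zhao \cite{Zhao}. Zhu, Xing and Ye \cite{ZXY} extended Zhao's existence theorem to a class of rotation invariant densities. The main theorem of \cite[Theorem 5.1]{XY} says that (\ref{hemisphere}) is sufficient whenever $\phi$ satisfies the conditions C1) and C2) recalled in Section \ref{sec:quermass}. Gardner, Hug, Weil, Xing and Ye \cite{GHWXY} later proved a more general theorem, again by means of a variational formula. Related problems have been treated by approximation with polytopes \cite{GHXY}, by curvature flows \cite{LL} and, for discrete data, by topological methods \cite{Mon}.

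The proof in \cite{XY} maximizes $-\int\log h_K\,d\mu$, where $h_K$ is the support function, over a level set of
$$\eV(K)=\int_{\Rn\setminus K}\phi(x)\,dx.$$
Its main tool is a formula for the derivative of $\eV$ along the Wulff shapes of arbitrary continuous perturbations of $h_K$. That formula rests on polarity and on the lemmas of \cite[Section 4]{HLYZ} about differentiating support functions of convex hulls. It is then combined with Lagrange multipliers.

We keep the two functionals but need none of these tools. Given a closed set $\eta\subseteq\sphere$, let $L$ be the intersection of the supporting halfspaces of $K$ with outer normals in $\eta$, and consider
$$K_t=e^{at}K\cap e^{(a-1)t}L .$$
The radial function of $K_t$ is the minimum of two explicit functions, so its right derivative at $t=0$ can be read off in every direction. If the normalized measure $\mu$ gave $\eta$ more mass than the normalized curvature measure does, then any $a$ strictly between the two masses would make $\eV(K_t)$ and $\int\log h_{K_t}\,d\mu$ decrease together. For an extremal body this is impossible. One probability measure therefore dominates the other, and so they are equal. This gives the following theorem, in which $|\mu|=\mu(\sphere)$.

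\vskip 2mm\noindent{\bf Theorem \ref{main}.} {\em Let $\phi:\Rn\setminus\{o\}\to(0,\infty)$ be continuous with $\int_{|x|>1}\phi(x)\,dx<\infty$, and let $\mu$ be a nonzero finite Borel measure on $\sphere$ satisfying (\ref{hemisphere}). Then some convex body $K$ with $o$ in its interior satisfies}
$$\frac{\mu}{|\mu|}=\frac{\cV(K,\cdot)}{\cV(K,\sphere)}.$$

Condition C1) implies the integrability assumed here, so this contains \cite[Theorem 5.1]{XY}; condition C2) is not needed. Beyond elementary convexity and measure theory, the proof uses the Blaschke selection theorem and the fact that almost every boundary point of a convex body has a unique outer unit normal. The latter serves only to show that (\ref{curvature}) defines a measure.

Several ingredients have precedents. The extremal problem is that of \cite{Zhao,ZXY,XY}, with the constraint relaxed to an inequality, and differentiating in polar coordinates is the method of \cite{HLYZ}. Moving the facets of an extremal polytope goes back to Minkowski. The closest relative of $K_t$ that we know is Semenov's partial rescaling of a polytope \cite{Sem}, which he uses to construct a suitable maximizing sequence in the Gauss image problem. Here such a deformation is applied to a general body and a general closed set of normals, and it supplies the optimality condition itself. Finally, keeping the origin in the interior by restricting to bodies of large weighted volume is familiar from the Gaussian Minkowski problem; see, e.g., \cite{HXZ,FHX}.

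\section{The general dual Orlicz quermassintegral and its sublevel sets}\label{sec:quermass}

Write $\ball$ for the closed Euclidean unit ball, $du$ for the spherical Lebesgue measure, and $\mathbf 1_E$ for the indicator function of a set $E$. Let $\Ko$ be the class of compact convex subsets of $\Rn$ with $o$ in their interiors. For a closed convex set $K$ with $o$ in its interior and $u,v\in\sphere$, put
$$h_K(v)=\sup_{x\in K}\langle x,v\rangle,\qquad \rho_K(u)=\sup\{\lambda>0:\lambda u\in K\}.$$
Both functions take values in $(0,\infty]$, and they are finite and continuous if $K\in\Ko$. The Blaschke selection theorem \cite[Section 1.8]{Sch} states that a uniformly bounded sequence of nonempty compact convex sets has a subsequence converging to a compact convex set in the Hausdorff metric, that is, with uniform convergence of the support functions.

The hypotheses of \cite{XY} on the positive continuous function $\phi$ are as follows.
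\begin{itemize}
\item[C1)] For each $t>0$, the function $\Phi(t,u)=\int_t^\infty\phi(ru)r^{n-1}\,dr$ is finite and continuous in $u\in\sphere$.
\item[C2)] For each $u_0\in\sphere$ and $b\in(0,1)$, the integral of $\phi$ over $\{x:\langle x,u_0\rangle\ge b|x|,\ |x|\ge\varepsilon\}$ tends to $\infty$ as $\varepsilon\to0^+$.
\end{itemize}
Throughout Sections \ref{sec:quermass}--\ref{sec:solution} we assume only that $\phi$ is positive and continuous on $\Rn\setminus\{o\}$ and that
\begin{equation}\label{integrable}
\int_{|x|>1}\phi(x)\,dx<\infty.
\end{equation}
This follows from C1), since the integral equals $\int_{\sphere}\Phi(1,u)\,du$.

By (\ref{integrable}) and the continuity of $\phi$, the general dual Orlicz quermassintegral
\begin{equation}\label{polar}
\eV(K)=\int_{\Rn\setminus K}\phi(x)\,dx=\int_{\sphere}\int_{\rho_K(u)}^\infty\phi(ru)r^{n-1}\,dr\,du
\end{equation}
is finite for $K\in\Ko$, and $\eV(R\ball)\to0$ as $R\to\infty$. Hence the class
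$$\cA_c=\{K\in\Ko:\ \eV(K)\le c\}$$
is nonempty for every $c>0$.

\begin{lemma}\label{ball}
If $c>0$ is small enough, then every $K\in\cA_c$ contains $\ball$.
\end{lemma}

\begin{proof}
If $K\in\Ko$ does not contain $\ball$, then $h_K(v)<1$ for some $v\in\sphere$, so $K$ is disjoint from the ball $2v+\ball$. Therefore $\eV(K)\ge \operatorname{vol}(\ball)\min_{1\le|x|\le3}\phi(x)$. Any $c$ below this positive constant will do.
\end{proof}

\section{The general dual Orlicz curvature measure as an image measure}\label{sec:measure}

For $K\in\Ko$ and $\eta\subseteq\sphere$, the reverse radial Gauss image of $\eta$ is
$$\rev(\eta)=\big\{u\in\sphere:\ \langle\rho_K(u)u,v\rangle=h_K(v)\ \text{for some }v\in\eta\big\}.$$
With the positive continuous function $\Psi_K(u)=\phi(\rho_K(u)u)\rho_K(u)^n$, definition (\ref{curvature}) reads
$$\cV(K,\eta)=\int_{\rev(\eta)}\Psi_K(u)\,du.$$

We recall why this is a measure. The boundary points of $K$ with more than one outer unit normal form a set of $(n-1)$-dimensional Hausdorff measure zero \cite[Section 2.2]{Sch}, and $x\mapsto x/|x|$ is Lipschitz on $\partial K$. So for almost every $u$ there is exactly one outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$. The map $\alpha_K$ is continuous on its domain, because a limit of normals is a normal at the limit point. Since $\rev(\eta)$ and $\alpha_K^{-1}(\eta)$ differ by a null set, $\cV(K,\cdot)$ is the image of $\Psi_K(u)\,du$ under $\alpha_K$. In particular, it is a nonzero finite Borel measure.

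\section{A one-sided variational interpretation for the curvature measure}\label{sec:variation}

\begin{lemma}\label{variation}
Let $K\in\Ko$, let $\eta\subseteq\sphere$ be nonempty and closed, and let $a\in[0,1]$. For $0<t\le1$, put
$$K_t=e^{at}K\cap e^{(a-1)t}L,\quad\text{where}\quad L=\big\{x\in\Rn:\ \langle x,v\rangle\le h_K(v)\ \text{for all }v\in\eta\big\}.$$
Then $K_t\in\Ko$,
\begin{equation}\label{support}
\log h_{K_t}\le\log h_K+t\,(a-\mathbf 1_\eta)\quad\text{on }\sphere,
\end{equation}
and
\begin{equation}\label{derivative}
\lim_{t\to0^+}\frac{\eV(K_t)-\eV(K)}{t}=\cV(K,\eta)-a\,\cV(K,\sphere).
\end{equation}
\end{lemma}

\begin{proof}
The set $L$ is closed, convex and contains $K$. Hence $e^{(a-1)t}K\subseteq K_t\subseteq e^{at}K$, and $K_t\in\Ko$. Inequality (\ref{support}) follows from $K_t\subseteq e^{at}K$ off $\eta$, and from $K_t\subseteq e^{(a-1)t}L$ on $\eta$.

Let $E=\rev(\eta)$ and fix $u\in\sphere$. Since $\eta$ is compact, the function $v\mapsto\langle\rho_K(u)u,v\rangle/h_K(v)$ attains its maximum on $\eta$. This maximum equals $1$ if $u\in E$ and is less than $1$ otherwise. Thus
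$$\rho_L(u)=\rho_K(u)\ \text{ if }u\in E,\qquad \rho_L(u)>\rho_K(u)\ \text{ if }u\notin E.$$
As $\rho_{K_t}=\min\{e^{at}\rho_K,\,e^{(a-1)t}\rho_L\}$, the quantity $s_t(u)=\log\big(\rho_{K_t}(u)/\rho_K(u)\big)$ satisfies $|s_t(u)|\le t$, and
$$s_t(u)=t\,\big(a-\mathbf 1_E(u)\big)\quad\text{for all sufficiently small $t>0$, depending on $u$.}$$
By (\ref{polar}) and the substitution $r=e^s\rho_K(u)$,
$$\frac{\eV(K_t)-\eV(K)}{t}=-\int_{\sphere}\bigg(\frac1t\int_0^{s_t(u)}\Psi_{e^sK}(u)\,ds\bigg)du.$$
The function $(s,u)\mapsto\Psi_{e^sK}(u)$ is continuous, hence bounded, on $[-1,1]\times\sphere$. So the expression in parentheses is bounded uniformly in $t$ and $u$, and for each $u$ it tends to $(a-\mathbf 1_E(u))\Psi_K(u)$ as $t\to0^+$. The bounded convergence theorem gives (\ref{derivative}).
\end{proof}

\section{Existence of solutions of the general dual Orlicz-Minkowski problem}\label{sec:solution}

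\begin{theorem}\label{main}
Let $\phi:\Rn\setminus\{o\}\to(0,\infty)$ be a continuous function satisfying (\ref{integrable}), and let $\mu$ be a nonzero finite Borel measure on $\sphere$ satisfying (\ref{hemisphere}). Then some $K\in\Ko$ satisfies
\begin{equation}\label{equation}
\frac{\mu}{|\mu|}=\frac{\cV(K,\cdot)}{\cV(K,\sphere)}.
\end{equation}
\end{theorem}

We may assume that $|\mu|=1$. The solution will be a minimizer of
$$\cF(K)=\int_{\sphere}\log h_K(v)\,d\mu(v),\qquad K\in\Ko,$$
and the following lemma provides one.

\begin{lemma}\label{minimizer}
Let $\mu$ be a Borel probability measure satisfying (\ref{hemisphere}), and let $c,r>0$ be such that every body in $\cA_c$ contains $r\ball$. Then $\cF$ attains its minimum on $\cA_c$.
\end{lemma}

\begin{proof}
By continuity in $\xi$, the integral in (\ref{hemisphere}) has a positive lower bound $\delta$. Let $Q\in\cA_c$ contain a point $R\xi$ with $R>0$ and $\xi\in\sphere$. For $v\in\sphere$ and $s=\langle\xi,v\rangle_+\in[0,1]$, Bernoulli's inequality gives
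$$h_Q(v)\ge\max\{r,Rs\}\ge\frac r2\Big(1+\frac Rr\,s\Big)\ge\frac r2\Big(1+\frac Rr\Big)^s.$$
Hence $\cF(Q)\ge\log(r/2)+\delta\log(1+R/r)$. A minimizing sequence $Q_i\in\cA_c$ is therefore uniformly bounded, and we may assume that it converges to a compact convex set $K\supseteq r\ball$. Since $h_{Q_i}\to h_K$ uniformly and $h_{Q_i}\ge r$, we have $\cF(Q_i)\to\cF(K)$. Each point outside $K$ lies outside $Q_i$ for all large $i$, so Fatou's lemma gives $\eV(K)\le\liminf_i\eV(Q_i)\le c$. Thus $K\in\cA_c$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{ball} and \ref{minimizer}, there are $c>0$ and a minimizer $K$ of $\cF$ on $\cA_c$. Let $\nu=\cV(K,\cdot)/\cV(K,\sphere)$.

Suppose that $\nu(\eta)<\mu(\eta)$ for some closed set $\eta\subseteq\sphere$. Choose $a$ with $\nu(\eta)<a<\mu(\eta)$, and let $K_t$ be as in Lemma \ref{variation}. The limit in (\ref{derivative}) is negative, so $K_t\in\cA_c$ for small $t>0$. But (\ref{support}) gives
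$$\cF(K_t)\le\cF(K)+t\,\big(a-\mu(\eta)\big)<\cF(K),$$
contradicting the minimality of $K$.

Hence $\mu(\eta)\le\nu(\eta)$ for all closed sets $\eta$, and by inner regularity for all Borel sets. Both measures have total mass $1$, so passing to complements gives $\mu=\nu$.
\end{proof}

The solution constructed in \cite{XY} has the additional property $\eV(K)=|\mu|$. This too can be recovered. Let
$$m_\phi=\inf_{v\in\sphere}\int_{\langle x,v\rangle>0}\phi(x)\,dx,$$
and note that C2) implies $m_\phi=\infty$.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, for each $c\in(0,m_\phi)$ there is a solution $K\in\Ko$ of (\ref{equation}) with $\eV(K)=c$. Under C1) and C2), every $c>0$ is allowed.
\end{corollary}

\begin{proof}
Suppose that the bodies in $\cA_c$ contain no common ball $r\ball$. Then there are $Q_i\in\cA_c$ and unit vectors $v_i\to v$ with $h_{Q_i}(v_i)\to0$. Each $x$ with $\langle x,v\rangle>0$ lies outside $Q_i$ for all large $i$, so $m_\phi\le c$ by Fatou's lemma, a contradiction. Thus Lemma \ref{minimizer} applies, and the proof of Theorem \ref{main} shows that a minimizer $K$ solves (\ref{equation}). If $\eV(K)<c$, then (\ref{polar}) shows that $\lambda K\in\cA_c$ for some $\lambda\in(0,1)$. This is impossible, as $\cF(\lambda K)=\cF(K)+\log\lambda<\cF(K)$.
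\end{proof}

\noindent{\bf Remark.} Assumption (\ref{integrable}) cannot simply be deleted. For $\phi(x)=|x|^{-n}$ we have $\Psi_K\equiv1$, and $\rev(\{v\})$ lies in a hemisphere for each $v$. So (\ref{equation}) has no solution if $\mu$ has an atom of mass greater than $|\mu|/2$, although such a $\mu$ may satisfy (\ref{hemisphere}).

\end{document}
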